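\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\q}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\kg}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Uc}{\mathcal U}
\newcommand{\U}{{\rm U}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\hs}{\mathsf h}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\di}{\partial}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
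\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf Higher quantum immanants and the Hochschild cohomology\\
of the queer enveloping algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the quantum immanants of Kashuba and Molev from the center of $\U(\q_N)$
to its entire Hochschild cohomology. We attach $2^N$ classes to each strict partition with at
most $N$ parts and prove that they form a basis. Their Harish-Chandra images
are products of factorial Schur $Q$-polynomials and explicit monomials. This gives a
Harish-Chandra isomorphism and Capelli identities in all cohomological degrees, and it
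determines the cup product.
\end{abstract}

\section{Introduction}\label{sec:int}

The quantum immanants of Okounkov \cite{ok} form a basis of the center $\Z(\gl_N)$ of the
universal enveloping algebra $\U(\gl_N)$, and their Harish-Chandra images are the shifted Schur polynomials.
The center is the degree zero part of the Hochschild cohomology. For $\gl_N$
the other degrees follow at once, since complete reducibility gives
\begin{equation}\label{glcase}
\HH^\bu(\U(\gl_N))\cong \Z(\gl_N)\ot H^\bu(\gl_N),\qquad
H^\bu(\gl_N)=\Lambda[\theta_1,\dots,\theta_N],
\end{equation}
with $\deg\theta_k=2k-1$.

Kashuba and Molev \cite{km} found the counterpart of Okounkov's basis for the queer Lie superalgebra $\q_N$.
For a strict partition $\la$ of $n$ of length $\ell(\la)\leqslant N$ they set
\begin{equation}\label{imm}
\Sb_\la=\str\,\Ec_{\Uc}\,(F_1+\ka_1)\cdots(F_n+\ka_n).
\end{equation}
Here $F$ is the generator matrix, $\Ec_{\Uc}$ is the idempotent attached to a
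standard barred tableau $\Uc$ of shape $\la$, and the $\ka_a$ are the signed contents of $\Uc$.
Their main theorem says that the $\Sb_\la$ form a basis of $\Z(\q_N)$
and that the Harish-Chandra image of $\Sb_\la$ is Ivanov's factorial Schur $Q$-polynomial
$Q^+_\la(y_1,\dots,y_N)$.

Our goal is to extend this theorem to all of $\HH^\bu(\U(\q_N))$. The adjoint module is no longer semisimple,
and \eqref{glcase} fails: the product map from $\Z(\q_N)\ot H^\bu(\q_N)$ is neither injective nor surjective,
even for $N=1$. For every subset $I\subseteq\{1,\dots,N\}$ we construct an operator-valued cocycle $\omega_{\la,I}$
of $\q_N$ and define the \emph{higher quantum immanant} as the cohomology class of
\begin{equation}\label{himm}
\Sb_{\la,I}=\str\,\omega_{\la,I}\,\Ec_{\Uc}\,(F_1+\ka_1)\cdots(F_n+\ka_n).
\end{equation}
The empty subset gives \eqref{imm}.

To describe the images of these classes, let $R_m=\CC[e_1,\dots,e_m]$ with $\deg e_k=k$. Put $e_0=1$, let the remaining
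$e_k$ be zero, and set $b_k=\sum_{j\in\mathbb Z}(-1)^je_{k-j}e_{k+j}$. For $0\leqslant r\leqslant N$ define
\begin{equation}\label{kr}
\Kc_r=R_{N-r}/(b_1,\dots,b_{N-r})\ot\Lambda[\theta_{N-r+1},\dots,\theta_N].
\end{equation}
The first factor is the cohomology ring of a Lagrangian Grassmannian, with degrees halved.
Setting $e_{N-r}=0$ gives a homomorphism $\res:\Kc_r\to\Kc_{r+1}$. Let $\Gamma_r$ be the algebra of
supersymmetric polynomials in $y_1,\dots,y_r$. We construct algebra homomorphisms
$\chi_r:\HH^\bu(\U(\q_N))\to\Gamma_r\ot\Kc_r$ and show that
\begin{equation}\label{hcim}
\chi_r(\Sb_{\la,I})=Q^+_\la(y_1,\dots,y_r)\ot
\prod_{k\in I,\ k\leqslant N-\ell(\la)}e_k\prod_{k\in I,\ k>N-\ell(\la)}\theta_k
\end{equation}
for $r\geqslant\ell(\la)$, while the image is zero for $r<\ell(\la)$.
The classes $\Sb_{\la,I}$ form a basis of $\HH^\bu(\U(\q_N))$. Together, the maps $\chi_r$ identify this algebra with
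\begin{equation}\label{an}
\Ac_N=\Big\{(f_0,\dots,f_N)\in\prod_{r=0}^N\Gamma_r\ot\Kc_r\ \Big|\
f_{r+1}\big|_{y_{r+1}=0}=\res f_r\ \text{ for all }r<N\Big\};
\end{equation}
see Theorem~\ref{thm:main}. The degree zero part of this statement is
\cite[Theorem~5.2]{km}, which we use as an input.

The cohomology of $\U(\q_N)$ relative to $\gl_N$ has an even shorter description (Theorem~\ref{thm:rel}).
It is generated by the center and by $e_1,\dots,e_N$,
and the only relations are
\[
\Sb_\la\,e_k=0\qquad\text{for}\quad \ell(\la)+k>N.
\]
We also obtain Capelli identities for the classes \eqref{himm} and show that their images exhaust the invariant
cohomology classes of differential operators (Corollary~\ref{cor:cap}). Two further applications concern
cohomological supports of $\q_N$-modules and deformations of $\U(\q_N)$.

The center $\Z(\q_N)$ was first described by Sergeev \cite{s:c}. Bases closely related to \eqref{imm} are due to
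Nazarov \cite{na} and to Alldridge, Sahi and Salmasian \cite{ass}; see \cite{dp} and \cite{lmz} for recent work on central
elements in the classical and quantum settings. These papers concern degree zero. In higher degrees, the cohomology with trivial
coefficients goes back to Fuks and Leites \cite{fl}, and its relative version to Boe, Kujawa and Nakano \cite{bkn}.
First self-extensions of simple $\q_N$-modules were found by Grantcharov and Serganova \cite{gs}.
We do not know of an earlier calculation of $\HH^\bu(\U(\q_N))$.

The proof has three steps. First, inserting arbitrary operators into \eqref{imm} decomposes the adjoint module;
this is a form of Olshanski's special symmetrization \cite{ol}. Second, we calculate all extension groups between polynomial
modules (Theorem~\ref{thm:ext}) by a geometric induction in the spirit of Penkov and Serganova \cite{ps}.
Third, Chevalley's model for Lie algebra cohomology lets us define the maps $\chi_r$ on cochains, where they can be evaluated
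by the Capelli identity of \cite{km}.

\section{The Sergeev duality and quantum immanants}\label{sec:ser}

We work over $\CC$. Homomorphisms of modules may have either parity.
Let $V=\CC^{N|N}$, with a basis indexed by $\pm1,\dots,\pm N$; the parity $\bar\imath$ of an index $i$ is odd for $i<0$.
The Lie superalgebra $\g=\q_N$ is spanned by the operators $F_{ij}=E_{ij}+E_{-i,-j}$. It is the supercommutant
of $J=\sum_iE_{i,-i}(-1)^{\bar\imath}$. We write $\U=\U(\g)$ and regard it as a $\g$-module under the adjoint action.

The Sergeev superalgebra acts on $V^{\ot n}$ by permutations of the factors and by the copies $J_1,\dots,J_n$ of $J$.
We recall the Sergeev duality \cite{s:t}, \cite[Ch.~3]{cw}. The $\g$-module $V^{\ot n}$ is semisimple. Its isotypic components
are the spaces $\Ec_\la V^{\ot n}$, where $\la$ runs over the strict partitions of $n$ with $\ell(\la)\leqslant N$, and $\Ec_\la$ is the image
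of the corresponding central idempotent. The simple constituent $L(\la)$ of this component has highest weight $\la$,
and its character is proportional to the Schur $Q$-polynomial $Q_\la$. The image of $\U$ in $\End V^{\ot n}$ is the
supercommutant $(\g^{\ot n})^{\Sym_n}$ of the Sergeev superalgebra. Finite direct sums of the modules $L(\la)$ and their parity shifts
are called \emph{polynomial}. Different modules $L(\la)$ have different central characters.

For a nonzero finite-dimensional semisimple isotypic module $W$, let $\Qc(W)$ be the image of $\U$ in $\End W$. This is a simple
superalgebra, so that
\begin{equation}\label{csa}
\End W\cong\Qc(W)\ot\End_\g W,\qquad \Qc(W)^\g=\CC\,1.
\end{equation}
We put $\Qc_\la=\Qc(\Ec_\la V^{\ot n})$. Thus $(\g^{\ot n})^{\Sym_n}=\bigoplus_\la\Qc_\la$.

We will need three results of \cite{km}. The first concerns the even idempotents $\Ec_{\Uc}$, which were introduced in \cite{kms}.
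By \cite[Prop.~2.4]{km}, if $\Uc$ has shape $\la$, then
\begin{equation}\label{aver}
\sum_h h\,\Ec_{\Uc}h^{-1}=c_\la\Ec_\la,\qquad c_\la\ne0,
\end{equation}
where $h$ runs over the products $\sigma J_1^{\varepsilon_1}\cdots J_n^{\varepsilon_n}$ with $\sigma\in\Sym_n$ and $\varepsilon_a\in\{0,1\}$.

The second is the Capelli identity. Put
\[
F=\sum_{k,l}E_{kl}\ot F_{lk}(-1)^{\bar l}\in\End V\ot\U,
\]
and let $F_a$ be its copy in the $a$-th tensor factor. This element is $\g$-invariant and anticommutes with $J$.
Let $\Pc$ be the free supercommutative algebra in variables $x_{ak}$ of parity $\bar a$, where $1\leqslant|a|\leqslant M$ and $1\leqslant k\leqslant N$.
Let $\PD$ be its algebra of polynomial differential operators, and $\di_{ka}=\di/\di x_{ak}$. Then $\g$ acts on $\Pc$ by
\begin{equation}\label{act}
F_{kl}\mapsto-\sum_a x_{al}\di_{ka},\qquad F_{k,-l}\mapsto\sqrt{-1}\,\sum_a x_{al}\di_{k,-a},\qquad 1\leqslant k,l\leqslant N.
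\end{equation}
By \cite[Cor.~4.3]{km}, under this action
\begin{equation}\label{cap}
(F_1+\ka_1)\cdots(F_n+\ka_n)\,\Ec_{\Uc}\mapsto X_1\cdots X_nD_1\cdots D_n\,\Ec_{\Uc}.
\end{equation}
The entries in rows $\pm k$ of the matrix $X$ are scalar multiples of the $x_{ak}$, and the entries in columns $\pm k$ of $D$ are
scalar multiples of the $\di_{ka}$. The scalars do not depend on $k$ or $N$.

The third is \cite[Theorem~5.2]{km}: the Harish-Chandra isomorphism $\Z(\q_N)\to\Gamma_N$ takes $\Sb_\la$ to $Q^+_\la(y_1,\dots,y_N)$.
Here $\Gamma_N$ consists of the symmetric polynomials whose specialization at $y_1=-y_2=z$ is independent of $z$.
By \cite{iv}, the $Q^+_\la$ with $\ell(\la)\leqslant N$ form a basis of $\Gamma_N$. They are stable under setting a variable equal to zero,
and they vanish if there are fewer than $\ell(\la)$ variables. Moreover, $Q^+_\la(-\mu)=0$ for strict partitions $\mu\ne\la$ with $|\mu|\leqslant|\la|$, and
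$Q^+_\la(-\la)\ne0$.

Fix one tableau $\Uc$ of each shape $\la$ and define
\[
\Phi_\la:\Qc_\la\to\U,\qquad A\mapsto\str\,A\,\Ec_{\Uc}\,(F_1+\ka_1)\cdots(F_n+\ka_n).
\]
In particular, $\Phi_\la(1)=\Sb_\la$. For the empty partition we set $\Sb_\varnothing=1$.

\begin{prop}\label{prop:pbw}
The maps $\Phi_\la$ give an isomorphism of $\g$-modules
$\bigoplus_{\ell(\la)\leqslant N}\Qc_\la\to\U$.
\end{prop}

\begin{proof}
The maps are equivariant because $F$, $\Ec_{\Uc}$ and the supertrace are invariant.
The symbol of $\Phi_\la(A)$ in $S^n(\g)$ is $\str A\,\Ec_{\Uc}F_1\cdots F_n$, where the entries of $F$ now supercommute.
The product $F_1\cdots F_n$ then commutes with permutations and anticommutes with each $J_a$, while $A$ supercommutes with all of them.
By the cyclic property of the supertrace, the symbol does not change when $\Ec_{\Uc}$ is replaced by $h\,\Ec_{\Uc}h^{-1}$.
Hence, by \eqref{aver}, it is a fixed nonzero multiple of $\str A\,F_1\cdots F_n$.
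Since $\str xF=2x$ for $x\in\g$, the last expression is $2^n$ times the image of $A$ under the natural
isomorphism $(\g^{\ot n})^{\Sym_n}\to S^n(\g)$. The claim follows from the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

For $0\leqslant r\leqslant N$ let $\kg_r\cong\q_{N-r}$ be spanned by the $F_{ij}$ with $|i|,|j|\leqslant N-r$.
Identify $\q_r$ with the span of the $F_{ij}$ with $|i|,|j|>N-r$, and let $\n_r$ be the span of those with $|i|\leqslant N-r<|j|$. Put
\[
\hs_r=F_{11}+\dots+F_{N-r,N-r}.
\]
Its kernel $V_r\subseteq V$ is the vector representation of $\q_r$.
The centralizer $\U^0$ of $\hs_r$ in $\U$ is the direct sum of $\U(\kg_r)\ot\U(\q_r)$ and the two-sided ideal $\U^0\cap\U\n_r$.
Projecting to the first summand and applying the counit of $\U(\kg_r)$, we get an algebra homomorphism
$\pi_r:\U^0\to\U(\q_r)$. Extend it to $\U$ by zero on the other eigenspaces of $\ad\hs_r$.
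An element $u\in\U^0$ acts as $\pi_r(u)$ on any vector killed by $\kg_r+\n_r$.

For $A\in\Qc_\la$ let $A^0$ be its diagonal block corresponding to the kernel $V_r^{\ot n}$ of $\hs_r$.
The superscript $(r)$ will mark objects associated with $\q_r$.

\begin{prop}\label{prop:stab}
We have $\pi_r\Phi_\la(A)=\Phi^{(r)}_\la(A^0)$ for $r\geqslant\ell(\la)$, and $\pi_r\Phi_\la(A)=0$ for $r<\ell(\la)$.
\end{prop}

\begin{proof}
We may assume that $A$ commutes with $\hs_r$. Let $\Pc_{(r)}\subseteq\Pc$ consist of the polynomials in the $x_{ak}$ with $k>N-r$.
By \eqref{act} they are killed by $\kg_r+\n_r$, so $\Phi_\la(A)$ acts on them as $\pi_r\Phi_\la(A)$.
By \eqref{cap} it also acts as $\str A\,\Ec_{\Uc}X_1\cdots X_nD_1\cdots D_n$. On $\Pc_{(r)}$ only the columns of $D_1\cdots D_n$
indexed by $V_r^{\ot n}$ survive. Since $A\,\Ec_{\Uc}$ commutes with $\hs_r$, only its block on $V_r^{\ot n}$ contributes.
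This block is zero for $r<\ell(\la)$. Otherwise we obtain the image of $\Phi_\la^{(r)}(A^0)$, by \eqref{cap} for $\q_r$.
Finally, for $M=r$ the action of $\U(\q_r)$ on $\Pc_{(r)}$ is faithful, because the supergroup $Q(r)$ is open and dense in the
corresponding space of matrices.
\end{proof}

\section{Cochain complexes}\label{sec:coh}

Let $G=Q(N)$. Its rational modules are the unions of finite-dimensional $\g$-modules on which the action of $\g_{\bar0}=\gl_N$ integrates to $\GL_N$.
We write $H^\bu(\g,E)$ for the cohomology of the Chevalley--Eilenberg complex $S(\Pi\g^*)\ot E$. Signs are governed by the total parity, which is the sum of the
degree and the parity of a cochain. As for any Hopf algebra with bijective antipode, there is an isomorphism of algebras
$\HH^\bu(\U)\cong H^\bu(\g,\U)$; cf.\ \cite{gk}. We identify the two.

\subsection{The Chevalley model}

Identify $\g_{\bar1}$ with the space of $N\times N$ matrices $\phi$, so that $\frac12[\phi,\phi]$ is the matrix $\phi^2\in\gl_N$.
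For a rational module $E$, the complex $C(E)$ of cochains relative to $\gl_N$ consists of the $\GL_N$-equivariant polynomial maps
$f:\g_{\bar1}\to E$. It is graded by the polynomial degree, and
\[
(df)(\phi)=\phi\cdot f(\phi).
\]
Its cohomology is the rational cohomology $H^\bu(G,E)$; see \cite{bkn}.
Let $e_k(\phi)$ be the $k$-th elementary symmetric function of the eigenvalues of $\phi$. Then $C(\CC)=R_N$ with zero differential, and
$b_k(\phi)=e_k(\phi^2)$. Restriction to $\q_m$ is the map $R_N\to R_m$ which kills the $e_k$ with $k>m$. It also kills the $b_k$ with $k>m$.

Introduce the complex
\[
K(E)=C(E)\ot\Lambda[\theta_1,\dots,\theta_N],\qquad \delta=d+\sum_{k=1}^Nb_k\,\frac{\di}{\di\theta_k}.
\]
The next lemma is Chevalley's theorem \cite{ghv} in our setting.

\begin{lemma}\label{lem:chev}
There is a natural quasi-isomorphism $K(E)\to S(\Pi\g^*)\ot E$. It is multiplicative when $E$ is an algebra on which $\g$ acts by derivations.
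\end{lemma}

\begin{proof}
The matrix $\mathsf a$ of coordinates on $\Pi\g_{\bar0}$ is a $\gl_N$-connection in $S(\Pi\g^*)$, with curvature $\pm\phi^2$.
The Chern--Simons construction for the invariant polynomial $e_k$ gives a cochain $\vartheta_k$ of degree $2k-1$ with $d\vartheta_k=b_k$.
Its term not involving $\phi$ is a nonzero multiple of $\tr\mathsf a^{2k-1}$. The $\vartheta_k$ are odd and have scalar values, so
$\theta_k\mapsto\vartheta_k$ defines a chain map, which is multiplicative when $E$ is an algebra.

Filter both complexes by the degree in $\phi$, as in \cite{hs}. The first page for the source is $K(E)$. The first page for the target is
\[
H^\bu\big(\gl_N,\CC[\phi]\ot E\big)=C(E)\ot H^\bu(\gl_N),
\]
by complete reducibility. Since $H^\bu(\gl_N)$ is the exterior algebra on the classes $\tr\mathsf a^{2k-1}$, $k=1,\dots,N$, the map is bijective on these pages.
The filtrations are finite in each degree, and the lemma follows.
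\end{proof}

From now on we calculate $H^\bu(\g,E)$ from $K(E)$. We also need the complexes
\[
K_r=R_{N-r}\ot\Lambda[\theta_1,\dots,\theta_N],\qquad \delta\theta_k=b_k .
\]

\begin{lemma}\label{lem:kr}
The cohomology of $K_r$ is the algebra $\Kc_r$ defined in \eqref{kr}. It has dimension $2^N$, with the basis
\[
\alpha_{r,I}=\prod_{k\in I,\ k\leqslant N-r}e_k\prod_{k\in I,\ k>N-r}\theta_k,\qquad I\subseteq\{1,\dots,N\},
\]
where the factors are taken in increasing order.
\end{lemma}

\begin{proof}
Put $m=N-r$. The elements $b_1,\dots,b_m$ have only the origin as a common zero, so they form a regular sequence in $R_m$.
The other $b_k$ vanish in $R_m$. This gives the first claim. The quotient $R_m/(b_1,\dots,b_m)$ has the Hilbert series
$\prod_{k\leqslant m}(1+t^k)$. The relation $b_k=0$ replaces $e_k^2$ by monomials with a larger sum of squares of indices.
Hence the square-free monomials span the quotient, and they form a basis by dimension.
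\end{proof}

\subsection{Restriction maps}

Let $E$ be a rational module, and let $\pi:E\to E'$ be an even homomorphism of $(\kg_r\oplus\q_r)$-modules, where $\kg_r$ acts trivially on $E'$.
For $f\in C(E)$, restrict $f$ to the odd part of $\kg_r$ and apply $\pi$. The result is a $\GL_{N-r}$-invariant polynomial, that is, an element of
$E'\ot R_{N-r}$. This operation is $R_N$-linear and kills $df$. So it extends to a chain map $\tilde\pi:K(E)\to E'\ot K_r$, which is the identity on the $\theta_k$.

\begin{lemma}\label{lem:res}
The induced map $\pi_*:H^\bu(\g,E)\to E'\ot\Kc_r$ takes values in $(E')^{\q_r}\ot\Kc_r$.
If $E$ and $E'$ are algebras and $\pi$ is multiplicative on the kernel of $\hs_r$, then $\pi_*$ is an algebra homomorphism.
\end{lemma}

\begin{proof}
Let $c\in\q_r$ be odd. For odd $\phi\in\kg_r$ set
\[
(s_cf)(\phi)=\pi\Big(\frac{d}{dt}f(\phi+tc)\Big|_{t=0}\Big).
\]
This defines an even map $s_c:K(E)\to E'\ot K_r$. Differentiating $(\phi+tc)\cdot f(\phi+tc)$ gives $s_c(df)=c\cdot\tilde\pi f$.
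The matrices $\phi$ and $c$ lie in different diagonal blocks, so $b_k(\phi+tc)=e_k(\phi^2+t^2c^2)$ has no term linear in $t$.
Therefore $s_c$ commutes with multiplication by $b_k$, and
\[
s_c\,\delta-\delta\,s_c=c\cdot\tilde\pi.
\]
Thus $c$ kills the image of $\pi_*$. The odd elements generate $\q_r$, which proves the first claim.

For the second, note that $\hs_r$ commutes with every $\phi\in\kg_r$. By equivariance, it kills $f(\phi)$. Hence $\tilde\pi$ is multiplicative.
\end{proof}

Applying the lemma to $\pi_r:\U\to\U(\q_r)$, we obtain the \emph{Harish-Chandra homomorphisms}
\[
\chi_r:\HH^\bu(\U)\to\Z(\q_r)\ot\Kc_r\cong\Gamma_r\ot\Kc_r,\qquad r=0,\dots,N.
\]
In degree zero, $\chi_N$ is the usual Harish-Chandra isomorphism.

\section{Extensions between polynomial modules}\label{sec:ext}

The following lemma lowers $N$ by one. Its proof uses the spectral sequences of induction and of a normal subgroup for rational cohomology.
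They hold for supergroups just as for groups; see \cite[Part~I]{ja} and \cite{br}.

\begin{lemma}\label{lem:step}
Let $N,m\geqslant1$, and let $E$ be a finite-dimensional rational $G$-module on which the identity matrix acts by $-m$.
Suppose that all eigenvalues of $\hs_1$ on $E$ are nonpositive, and let $E^0$ be its kernel. Then there is an $R_N$-linear isomorphism
\[
H^\bu\big(G,E\ot S^m(V)\big)\cong H^\bu\big(Q(N-1),E^0\big).
\]
\end{lemma}

\begin{proof}
Let $P\subset G$ be the subgroup of matrices whose row with index $N$ is that of the identity matrix.
Taking this row maps $G$ to the superspace of rows. The algebra of functions on that superspace is $S(V)$, with even generators $u_1,\dots,u_N$ and $N$ odd generators.
The image is the union $Y$ of the affine open sets $u_i\ne0$. Over each of them $G$ is a trivial $P$-bundle, because such a row can be completed to an
invertible matrix by standard basis rows. As $G$ is affine, the \v Cech complex of the induced cover of $G$ is a resolution of $\Oc(G)$, and its terms are
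injective $P$-modules. Hence
\[
R^q{\rm Ind}_P^G\,\CC=H^q(P,\Oc(G))=H^q(Y,\Oc_Y),
\]
and there is a spectral sequence
\begin{equation}\label{ss}
H^p\big(G,E\ot H^q(Y,\Oc_Y)\big)\Rightarrow H^{p+q}(P,E).
\end{equation}

The scalar matrices are central in $G$, so only the part of $H^q(Y,\Oc_Y)$ of degree $m$ contributes to \eqref{ss}.
The cohomology of $Y$ is the sum of $S(V)$, placed in $H^0$, and a summand in $H^{N-1}$. That summand is spanned by the products of
$u_1^{-a_1}\cdots u_N^{-a_N}$, with all $a_i\geqslant1$, and monomials in the odd generators. Such a product has degree at most $-N+N=0$.
Since $m\geqslant1$, the spectral sequence degenerates to an isomorphism
\[
H^\bu\big(G,E\ot S^m(V)\big)\cong H^\bu(P,E).
\]
It is given by restriction to $P$ and evaluation at the identity, so it is $R_N$-linear.

Next, $P=Q(N-1)\ltimes P_u$, where $P_u$ is the additive supergroup with the Lie superalgebra $\n_1$.
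The element $\hs_1$ acts on $\n_1$ by $1$. Therefore its eigenvalues on $H^q(P_u,E)$ are at most $-q$, and its kernel on $H^0(P_u,E)$ is $E^0$.
As $\hs_1$ is central in $\q_{N-1}$, only this kernel contributes to the spectral sequence
\[
H^p\big(Q(N-1),H^q(P_u,E)\big)\Rightarrow H^{p+q}(P,E).
\]
Thus restriction gives an isomorphism $H^\bu(P,E)\to H^\bu(Q(N-1),E^0)$, which is again $R_N$-linear.
\end{proof}

\begin{thm}\label{thm:ext}
Let $A$ and $B$ be polynomial modules, with $A$ isotypic of type $L(\la)$.
Multiplication by elements of $R_N$ induces an isomorphism
\[
\Hom_\g(A,B)\ot R_{N-\ell(\la)}\to\Ext_G^\bu(A,B).
\]
In particular, $e_k$ acts by zero on these groups for $k>N-\ell(\la)$.
\end{thm}

\begin{proof}
We use induction on $\ell(\la)$, for all $N$ at once. The statement is compatible with direct sums, direct summands and parity shifts in both arguments.
If $B=L(\mu)$ with $\mu\ne\la$, both sides vanish because the central characters differ. So it is enough to take $A=L(\la)$ and to treat one module $B$ with
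$\Hom_\g(A,B)\ne0$. For $\la=\varnothing$ the claim is the equality $H^\bu(G,\CC)=R_N$.

Otherwise put $m=\la_1$ and $\nu=(\la_2,\la_3,\dots)$. Take $B=V^{\ot|\nu|}\ot S^m(V)$ and $E=\Hom(A,V^{\ot|\nu|})$.
The polynomial $Q_\la$ has degree $m$ in its last variable, with leading coefficient $2Q_\nu$.
Hence the largest eigenvalue of $F_{NN}$ on $A$ is $m$, and the corresponding eigenspace $A'$ is a polynomial $\q_{N-1}$-module, isotypic of type $L(\nu)$.

Consider the maps in $E$ from the $F_{NN}$-eigenspace with eigenvalue $i\leqslant m$ to the one with eigenvalue $j\geqslant0$. The element $\hs_1$ acts on them by
\[
(|\nu|-j)-(|\la|-i)=i-m-j\leqslant0 .
\]
So Lemma~\ref{lem:step} applies, with $E^0=\Hom(A',B')$ and $B'=(\CC^{N-1|N-1})^{\ot|\nu|}$. It gives an $R_N$-linear isomorphism
\[
\Ext^\bu_G(A,B)\cong\Ext^\bu_{Q(N-1)}(A',B').
\]
By the induction hypothesis the right hand side is
$\Hom_{\q_{N-1}}(A',B')\ot R_{N-\ell(\la)}$, because $N-1-\ell(\nu)=N-\ell(\la)$.
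Its degree zero part is nonzero by the Sergeev duality. This proves the claim for $B$.
\end{proof}

Now let $W$ be a nonzero finite direct sum of copies of $L(\la)$, or of copies of $L(\la)^*$, with parity shifts allowed.
For $r\geqslant\ell(\la)$ let $W^0$ be the kernel of $\hs_r$ on $W$. Realizing the summands in $V^{\ot n}$ or in its dual, we see that $W^0$ is a nonzero
isotypic $\q_r$-module of the same type. It is killed by $\kg_r$ and by one of the two off-diagonal blocks of $\g$; in the dual case that block is $\n_r$.
By the Poincar\'e--Birkhoff--Witt theorem, taking the diagonal block on $W^0$ maps $\Qc(W)$ to $\Qc^{(r)}(W^0)$.
So Lemma~\ref{lem:res} and \eqref{csa} give algebra homomorphisms
\[
\rho_r:H^\bu(\g,\Qc(W))\to\Kc_r,\qquad \ell(\la)\leqslant r\leqslant N.
\]

\begin{cor}\label{cor:q}
We have $H^\bu(G,\Qc(W))=R_{N-\ell(\la)}\cdot1$. Moreover, $\rho_{\ell(\la)}$ is an isomorphism.
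\end{cor}

\begin{proof}
By \eqref{csa}, the $\g$-module $\Qc(W)$ is a direct summand of $\End W\cong\End W^*$, and its invariants are the scalars.
So the first claim follows from Theorem~\ref{thm:ext}.

Put $r=\ell(\la)$, and choose an even linear functional $\epsilon$ on $\Qc^{(r)}(W^0)$ with $\epsilon(1)=1$. The composition
\[
C(\Qc(W))\to\Qc^{(r)}(W^0)\ot R_{N-r}\xrightarrow{\ \epsilon\ot1\ }R_{N-r}
\]
is an $R_N$-linear chain map taking $1$ to $1$. By the first claim it is a quasi-isomorphism.
The complexes $K(\Qc(W))$ and $K_r$ are obtained from its source and target by taking successive cones of multiplication by $b_1,\dots,b_N$.
By the five lemma the resulting map $K(\Qc(W))\to K_r$ is a quasi-isomorphism. It induces $\rho_r$.
\end{proof}

\section{Harish-Chandra images of higher quantum immanants}\label{sec:hch}

We begin with the relative cohomology.

\begin{thm}\label{thm:rel}
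The product map $\Z(\q_N)\ot R_N\to H^\bu(G,\U)$ is surjective. Its kernel is the $R_N$-span of the elements
$\Sb_\la\ot e_k$ with $\ell(\la)+k>N$. Thus the products $\Sb_\la\,p$, where $p$ runs over the monomials in
$e_1,\dots,e_{N-\ell(\la)}$, form a basis of $H^\bu(G,\U)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:pbw}, the $R_N$-module $H^\bu(G,\U)$ is the direct sum of the modules $H^\bu(G,\Qc_\la)$, and the unit of $\Qc_\la$ corresponds to $\Sb_\la$.
Now apply Corollary~\ref{cor:q}.
\end{proof}

We can now define the cocycles in \eqref{himm}. Fix $\la$ and put $\ell=\ell(\la)$. For $k>N-\ell$ the element $b_k$ vanishes in $R_{N-\ell}$.
By Corollary~\ref{cor:q}, the finite system of linear equations
\begin{equation}\label{xi}
\phi\cdot\xi_k(\phi)=b_k(\phi)\,1
\end{equation}
has a solution $\xi_k\in C(\Qc_\la)$ of degree $2k-1$. Passing to the odd component, we may assume that the values of $\xi_k$ are odd.
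For example, for $k=N$ one can take for $2n\,\xi_N$ the action of the odd element of $\g$ with the matrix $\phi\,{\rm adj}(\phi^2)$, where ${\rm adj}$ is the adjugate.
The elements $\theta_k-\xi_k$ are cocycles in the algebra $K(\Qc_\la)$. For $I\subseteq\{1,\dots,N\}$ set
\[
\omega_{\la,I}=\prod_{k\in I,\ k\leqslant N-\ell}e_k\prod_{k\in I,\ k>N-\ell}(\theta_k-\xi_k),
\]
with the factors in increasing order. The higher quantum immanant $\Sb_{\la,I}\in\HH^\bu(\U)$ is the class of $\Phi_\la(\omega_{\la,I})$.

\begin{thm}\label{thm:main}
We have
\[
\chi_r(\Sb_{\la,I})=Q^+_\la(y_1,\dots,y_r)\ot\alpha_{\ell(\la),I}\qquad\text{for}\quad r\geqslant\ell(\la),
\]
and $\chi_r(\Sb_{\la,I})=0$ for $r<\ell(\la)$.
The classes $\Sb_{\la,I}$ with $\ell(\la)\leqslant N$ and $I\subseteq\{1,\dots,N\}$ form a basis of $\HH^\bu(\U(\q_N))$.
They do not depend on the choice of the tableau $\Uc$ or of the cochains $\xi_k$. Moreover,
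\[
(\chi_0,\dots,\chi_N):\HH^\bu(\U(\q_N))\to\Ac_N
\]
is an isomorphism of graded algebras, where $\Ac_N$ is defined in \eqref{an}.
\end{thm}

\begin{proof}
Put $\ell=\ell(\la)$. By Proposition~\ref{prop:stab}, the composition $\chi_r\Phi_\la$ is zero for $r<\ell$. For $r\geqslant\ell$, the same proposition
and \cite[Theorem~5.2]{km} for $\q_r$ give
\begin{equation}\label{chirho}
\chi_r\Phi_\la(\omega)=Q^+_\la(y_1,\dots,y_r)\ot\rho_r(\omega),\qquad\omega\in H^\bu(\g,\Qc_\la).
\end{equation}
Let $k>N-\ell$. The restriction of $\theta_k-\xi_k$ to $\Qc_\la^{(r)}\ot K_r$ is the sum of $1\ot\theta_k$ and a term whose first tensor factor is odd.
Both terms are cocycles. By Lemma~\ref{lem:res} the class of their sum lies in $1\ot\Kc_r$, so the class of the second term is zero.
Hence $\rho_r(\theta_k-\xi_k)=\theta_k$. Since $\rho_r$ is multiplicative and takes $e_k$ to $e_k$, we get
$\rho_r(\omega_{\la,I})=\alpha_{\ell,I}$. With \eqref{chirho} this proves the formula for the images.

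For $r=\ell$ the elements $\alpha_{\ell,I}$ form a basis of $\Kc_\ell$ by Lemma~\ref{lem:kr}, and $\rho_\ell$ is an isomorphism by Corollary~\ref{cor:q}.
So the classes of the $\omega_{\la,I}$ form a basis of $H^\bu(\g,\Qc_\la)$. By Proposition~\ref{prop:pbw}, the $\Sb_{\la,I}$ form a basis of $H^\bu(\g,\U)$.

Now expand the components of a tuple $(f_0,\dots,f_N)$ as
\[
f_r=\sum_{\ell(\la)\leqslant r}Q^+_\la(y_1,\dots,y_r)\ot\beta_{\la,r},\qquad \beta_{\la,r}\in\Kc_r.
\]
By the stability of the polynomials $Q^+_\la$, the tuple belongs to $\Ac_N$ if and only if
$\beta_{\la,r+1}=\res\beta_{\la,r}$ for all $\la$ and all $r$ with $\ell(\la)\leqslant r<N$.
Thus an element of $\Ac_N$ is determined by the coefficients $\beta_{\la,\ell(\la)}$, and any finite collection of such coefficients occurs.
It follows that the images of the $\Sb_{\la,I}$ form a basis of $\Ac_N$. So the algebra homomorphism $(\chi_0,\dots,\chi_N)$ is an isomorphism onto $\Ac_N$.

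Finally, the maps $\chi_r$ and the images of the $\Sb_{\la,I}$ involve neither $\Uc$ nor the $\xi_k$. By injectivity, the classes themselves are independent of these choices.
\end{proof}

The $2^N$ classes attached to a partition of length $\ell$ have the Poincar\'e polynomial
\[
\prod_{k=1}^{N-\ell}(1+t^k)\prod_{k=N-\ell+1}^N(1+t^{2k-1}).
\]
In particular, $\HH^i(\U(\q_N))=0$ for $i>N^2$. The superderivations of $\U(\q_N)$ modulo the inner ones have the basis $\Sb_{\la,\{1\}}$.
The space $\HH^2$ has the basis $\Sb_\la e_2$ with $\ell(\la)\leqslant N-2$.

Next we calculate the eigenvalues of the higher quantum immanants.

\begin{cor}\label{cor:eig}
Let $W$ be a nonzero finite direct sum of copies of $L(\mu)^*$ and its parity shift, and put $r=\ell(\mu)$.
Identify $H^\bu(\g,\Qc(W))$ with $\Kc_r$ by $\rho_r$. The action on $W$ takes $\Sb_{\la,I}$ to $Q^+_\la(-\mu)\,\alpha_{\ell(\la),I}$ if $\ell(\la)\leqslant r$,
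and to zero otherwise.
\end{cor}

\begin{proof}
The subspace $W^0$ is killed by $\kg_r+\n_r$, so each $u\in\U^0$ acts on it as $\pi_r(u)$. Its simple $\q_r$-constituents have the highest weight
$(-\mu_r,\dots,-\mu_1)$. Hence the map in question is $\chi_r$ followed by evaluation at $y=-\mu$.
\end{proof}

We turn to the Capelli identities. By the queer Howe duality \cite[Sec.~5.2]{cw}, the action \eqref{act} supercommutes with an action of $\q_M$ by linear vector fields, and
\[
\Pc=\bigoplus_{\ell(\mu)\leqslant\min(N,M)}\Pc_\mu .
\]
Here $\Pc_\mu$ consists of polynomials of degree $|\mu|$ and is isotypic of type $L(\mu)^*$ for $\g$. The image of $\U(\q_M)$ in $\End\Pc_\mu$ is $\End_\g\Pc_\mu$.

\begin{cor}\label{cor:cap}
The map $\HH^\bu(\U(\q_N))\to H^\bu(\q_N,\PD)$ induced by \eqref{act} takes $\Sb_{\la,I}$ to the class of
\begin{equation}\label{hcap}
\str\,\omega_{\la,I}\,\Ec_{\Uc}\,X_1\cdots X_nD_1\cdots D_n .
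\end{equation}
This class is zero if $\ell(\la)>M$. The classes with $\ell(\la)\leqslant M$ form a basis of the algebra of $\q_M$-invariants in $H^\bu(\q_N,\PD)$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{cap}. A normally ordered operator, homogeneous of degree $j$ in the derivations, is determined by its action on the polynomials of degree $j$.
This gives an isomorphism of $(\g\oplus\q_M)$-modules
\[
\PD\cong\bigoplus_{\mu,\nu}\Hom(\Pc_\mu,\Pc_\nu).
\]
The summands with $\mu\ne\nu$ have no cohomology, by Theorem~\ref{thm:ext} and Lemma~\ref{lem:chev}. By \eqref{csa},
\[
H^\bu(\g,\End\Pc_\mu)=H^\bu(\g,\Qc(\Pc_\mu))\ot\End_\g\Pc_\mu ,
\]
where $\q_M$ acts only on the second factor, with the scalars as invariants. So the $\q_M$-invariants in $H^\bu(\g,\PD)$ form the space
$\bigoplus_\mu\Kc_{\ell(\mu)}$.

The values of \eqref{hcap} are normally ordered of degree $n$ in both the variables and the derivations. Hence its only components are those with $|\mu|=n$,
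and they are given by the action of $\Sb_{\la,I}$ on $\Pc_\mu$. By Corollary~\ref{cor:eig} and the vanishing property of $Q^+_\la$, the component is zero for $\mu\ne\la$.
For $\mu=\la$ it is a nonzero multiple of $\alpha_{\ell(\la),I}$.
\end{proof}

Theorem~\ref{thm:rel} also has a consequence for modules that need not be polynomial.

\begin{cor}\label{cor:supp}
Let $W$ be a finite-dimensional rational $G$-module on which the center acts by evaluation at $y\in\CC^N$.
Delete from $y$ all zeros and as many pairs of opposite entries as possible, and let $c$ be the number of remaining entries.
Then $e_k$ acts by zero on $\Ext^\bu_G(W,W')$ for every rational module $W'$ and every $k>N-c$.
\end{cor}

\begin{proof}
Take $\la=(c,c-1,\dots,1)$. By stability and the cancellation property, $Q^+_\la(y)$ can be evaluated on the $c$ remaining entries.
The same two properties show that in $c$ variables $Q^+_\la$ is divisible by $\prod_iy_i\prod_{i<j}(y_i+y_j)$. By degree it is a nonzero multiple of this product.
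So $\Sb_\la$ acts on $W$ by a nonzero scalar. The relation $\Sb_\la e_k=0$ in $H^\bu(G,\U)$ then gives $e_k\cdot{\rm id}_W=0$ in $\Ext^\bu_G(W,W)$.
\end{proof}

The bound is attained by every simple polynomial module, by Theorem~\ref{thm:ext}.

\begin{remark}
The description of $\HH^2$ determines the formal deformations of the superalgebra $\U$.
Let $\mathfrak s\subset\g$ be the kernel of the odd trace $e_1$ and put $H=F_{1,-1}$. Then $\U=\U(\mathfrak s)\oplus\U(\mathfrak s)H$ and $H^2=F_{11}$.
The odd trace extends to an odd derivation of $\U$ with the kernel $\U(\mathfrak s)$. This derivation preserves the center, which is purely even, so $\Z(\q_N)\subset\U(\mathfrak s)$.
Hence for $z\in t\,\Z(\q_N)[[t]]$ we get a flat deformation $\U_z$ by keeping the commutators of $H$ with $\U(\mathfrak s)$ and imposing $H^2=F_{11}+z$.
Changing $z$ by $t^jz'$ changes the product in order $j$ by a cocycle whose class is a fixed nonzero multiple of $z'e_1^2=2z'e_2$.
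These classes span $\HH^2$. By induction on the order, every formal deformation of $\U$ is equivalent to some $\U_z$, where the coefficients of $z$ are
linear combinations of the $\Sb_\la$ with $\ell(\la)\leqslant N-2$.
\end{remark}

\begin{remark}
Two questions are left open. We have a closed formula for the solutions of \eqref{xi} only when $k=N$; the relative classes in Theorem~\ref{thm:rel} do not involve them.
Also, Theorem~\ref{thm:main} determines the cup product, but we have not calculated the Gerstenhaber bracket.
\end{remark}

\end{document}
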